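\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\def\EE{\mathcal{E}}
\def\KK{\mathcal{K}}
\def\m{\mathfrak{m}}
\def\ol{\overline}
\def\la{\langle}
\def\ra{\rangle}
\def\Tp{\mathrm{Tp}}
\def\SO{\mathrm{SO}}
\def\BO{B\mathrm{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{crly}{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}
\newenvironment{prf}[1][\unskip]
{\par\addvspace{.5\baselineskip}\noindent\textbf{Proof #1.\enspace\ignorespaces}}
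{~$\square$\par\addvspace{.5\baselineskip}}
\numberwithin{equation}{section}

\title{On the existence of integral Thom polynomials of Morin singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For real maps of codimension $k$ between oriented manifolds, the locus of the Morin singularity $A_r$ is cooriented for infinitely many $r$, and for Morin maps its closure is then an integral cycle. We show that for unrestricted maps this survives in only five cases: if $k$ is large compared to $r$, then $A_r$ has an integral Thom polynomial precisely when $k$ is odd and $r=2,4,6$, or $k$ is even and $r=1,5$. The main obstruction comes from quadratic germs of corank $r-3$, and we detect it using vector bundles on the projective plane. We determine the polynomials in the five cases for all $k$. For maps of odd codimension and corank at most $2$ we find the rational class of the $A_r$-locus for every even $r$.
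\end{abstract}

{\small
\noindent\textit{2020 Mathematics Subject Classification.} 57R45 (Primary); 57R20; 14C05 (Secondary)

\noindent\textit{Key words and phrases.} Thom polynomials; Morin singularities; Vassiliev complex\par}

\section{Introduction}
\label{sec:intro}

This paper is about the integral cohomology classes represented by the loci of Morin singularities of smooth real maps. We write $\Sigma^{1_r}(k)$ for the singularity of maps $M^n\to N^{n+k}$ with local algebra $\R[t]/(t^{r+1})$, also known as $A_r$. Throughout we assume $r,k\ge1$. Modulo $2$ the closure of the $\Sigma^{1_r}$-locus of a generic map $f$ is always a cycle. Its dual is a universal polynomial $\Tp_{\Sigma^{1_r}(k)}$ in the Stiefel--Whitney classes of $\nu_f=f^*TN\ominus TM$. With integer coefficients even existence is a problem:

\begin{ques}
For which $r$ and $k$ does $\Sigma^{1_r}(k)$ have an integral Thom polynomial, valid for all generic maps between oriented manifolds, and what is this polynomial?
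\end{ques}

Two conditions are involved. The locus must be coorientable, and its coorientation must be compatible with all adjacent singularities of the next codimension. Together they say that the singularity is a cocycle in the complex of Vassiliev \cite{vas}. We give this property a name; details are in section \ref{sec:pre}.

\begin{defi}
\label{defi:int}
The singularity $\Sigma^{1_r}(k)$ is \textit{coorientable} if, in every source dimension, its stratum in the jet space has a coorientation invariant under the orientation preserving contact group. It is \textit{integral} if, in addition, the closure of this cooriented stratum is a cycle. In that case the class of the cycle is the \textit{integral Thom polynomial} $\Tp^\SO_{\Sigma^{1_r}(k)}\in H^*(B\SO;\Z)$.
\end{defi}

Coorientability is well understood (see Rim\'anyi \cite{orsing}). It holds precisely when $k$ is odd and $r$ is even, or $k$ is even and $r\equiv0,1\pmod4$. Much less is known about the second condition, since it involves singularities of arbitrary corank, which are not classified. Ronga \cite{calcsk} treated the first order Thom--Boardman singularities, which covers $r=1$. For $k$ odd the cusp is integral and its rational class is $p_{(k+1)/2}$; see \cite{singprim}, \cite{cst}. Feh\'er and Rim\'anyi \cite{inttp} computed integral Thom polynomials of singularities of codimension at most $8$. For $k$ odd and arbitrary even $r$, Cs\'epai, Sz\H{u}cs and Terpai \cite{cst} computed the integral class of the $\Sigma^{1_r}$-locus of \textit{Morin maps}, that is, maps of corank at most $1$. They point out that existence is difficult to decide in general. The surveys \cite{ohmoto} and \cite{primer} describe the state of the subject.

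We answer the question for every $r$ and all $k$ above an explicit bound. The pattern seen for Morin maps of odd codimension persists for maps of corank $2$, and for all maps up to $r=6$. It breaks down from $r=8$ on.

Section \ref{sec:result} contains the statements and section \ref{sec:pre} the notions and tools that we use. The proofs are in section \ref{sec:prf}, and section \ref{sec:fin} lists what remains open. Some dimension counts and an enumeration of fixed points are collected in an appendix.

\section{Formulation of the results}
\label{sec:result}

We begin with existence.

\begin{thm}
\label{thm:yes}
Suppose that $k$ is odd and $r$ is even, or that $k$ is even and $r\equiv1\pmod4$. Then the closure of $\Sigma^{1_r}(k)$ is a cycle in the open set of jets of corank at most $2$. If moreover $r\le6$, then $\Sigma^{1_r}(k)$ is integral.
\end{thm}

Our main result goes in the opposite direction.

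\begin{thm}
\label{thm:no}
The singularity $\Sigma^{1_r}(k)$ is not integral in the following cases:
\begin{enumerate}
\item $k$ is even and $r$ is divisible by $4$;
\item $r\ge8$ and $k\ge\binom{r-3}2-3$.
\end{enumerate}
\end{thm}

\begin{crly}
\label{crly:list}
Let $r\le7$, or let $r\ge8$ and $k\ge\binom{r-3}2-3$. Then $\Tp^\SO_{\Sigma^{1_r}(k)}$ exists if and only if
$$k\text{ is odd and }r\in\{2,4,6\},\qquad\text{or}\qquad k\text{ is even and }r\in\{1,5\}.$$
\end{crly}

\begin{rmk}
For instance, $\Sigma^{1_8}(k)$ is coorientable for every $k$, but it is not integral for any $k\ge7$. In the coorientable cases of theorem \ref{thm:no} we exhibit a stratum that occurs in the boundary with coefficient $\pm2$. Passing to a multiple or to rational coefficients therefore does not help.
\end{rmk}

To state the formulae, let $G(u_1,\ldots,u_s)$ be a homogeneous rational function of degree $0$. Expand it in the domain $|u_1|\ll\ldots\ll|u_s|$ and replace each monomial $u_1^{i_1}\ldots u_s^{i_s}$ by the product of Pontryagin classes $p_{l+i_1}\ldots p_{l+i_s}$, where $p_0=1$ and $p_i=0$ for $i<0$. The result is a polynomial, which we denote by $\la G\ra_l$. For $k=2l-1$ and $r=2s$ we choose the coorientation so that the rational class for Morin maps is $p_l^s$, as in \cite{cst}.

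\begin{thm}
\label{thm:corank}
Let $k=2l-1$ and $r=2s$. If $f\colon M^n\to N^{n+k}$ is a generic map of corank at most $2$, then the class in $H^*(M;\Q)$ dual to $\ol\Sigma^{1_r}(f)$ is
$$\Bigl\la\prod_{j=2}^s\frac{u_j-u_1}{u_j-j^2u_1}\Bigr\ra_l(\nu_f).$$
\end{thm}

\begin{thm}
\label{thm:formula}
Let $k=2l-1$. Modulo torsion we have $\Tp^\SO_{\Sigma^{1_4}(k)}=\la G_2\ra_l$ and $\Tp^\SO_{\Sigma^{1_6}(k)}=\la G_3\ra_l$, where
$$G_2=\frac{u_2-u_1}{u_2-4u_1},\qquad
G_3=G_2\cdot\frac{(u_3-u_1)(u_3-u_2)\left(u_3+2u_1-\frac34u_2\right)}{(u_3-4u_1)\left((u_3-u_1-u_2)^2-4u_1u_2\right)}.$$
\end{thm}

\begin{ex}
Expanding these functions gives
\begin{align*}
\la G_2\ra_l&=p_l^2+3\sum_{i=1}^l4^{i-1}p_{l-i}p_{l+i},\qquad\qquad \la G_3\ra_1=p_1^3+11p_1p_2+24p_3,\\
\la G_3\ra_2&=p_2^3+11p_1p_2p_3+24p_1^2p_4+10p_3^2+74p_2p_4+312p_1p_5+864p_6.
\end{align*}
\end{ex}

\begin{rmk}
This determines all polynomials in corollary \ref{crly:list}, including their torsion. Indeed, a class in $H^*(B\SO;\Z)$ is determined by its rational and modulo $2$ reductions. For $k$ even and $r=1,5$ the rational reduction vanishes, since the degree $r(k+1)$ is odd. By \cite{borhae} the modulo $2$ reductions are obtained from the complex Thom polynomials, which B\'erczi and Szenes \cite{tpmor} computed for $r\le6$.
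\end{rmk}

\begin{rmk}
We recall the series for $r=4$ being attributed to Feh\'er and Matszangosz, who may also have considered $r=6$. We know of no written source for this, and we claim no priority for the formula for $r=4$.
\end{rmk}

\section{Singularities and integral cycles}
\label{sec:pre}

Fix $n$. Let $\EE$ be the algebra of jets of functions at $0\in\R^n$ of some order at least $r+2$, let $\m$ be its maximal ideal, and let $J=\m\otimes\R^{n+k}$ be the space of jets of maps. The contact group $\KK$ consists of pairs $(\varphi,h)$, where $\varphi$ is a jet of a diffeomorphism and $h\in\mathrm{GL}_{n+k}(\EE)$. Let $\epsilon(\varphi,h)$ be the sign of $\det d\varphi_0\cdot\det h(0)$. The orientation preserving contact group is $\KK^+=\ker\epsilon$.

The $\KK$-orbits in $J$ are classified by the local algebra $\EE/(f)$; see \cite{mather4}. We write $\Sigma\subset J$ for the orbit $\Sigma^{1_r}(k)$ and $c=r(k+1)$ for its codimension. If an ideal has $n$ generators, then it is generated by a jet whose last component is zero. The reflection of the last target coordinate fixes this jet and has $\epsilon=-1$. So any symmetry of such a jet can be corrected to lie in $\KK^+$, and $\Sigma$ is a single $\KK^+$-orbit.

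An invariant coorientation of $\Sigma$ is therefore unique up to sign. If it makes $\ol\Sigma$ a cycle, we obtain a class in $H^c_{\KK^+}(J;\Z)$. The suspension $f\mapsto f\times\mathrm{id}_\R$ is transverse to the orbits, so these classes are compatible as $n$ grows. Their limit is the integral Thom polynomial. The same construction applies to the open set of jets of corank at most $2$, and gives a class in the cohomology of the corresponding Kazarian space; see \cite{kazspace}, \cite[section 3]{cst}.

\begin{lemma}
\label{lemma:sign}
Let $f\in J$ have local algebra $A$ of dimension $r+1$, with maximal ideal $V$. If $\sigma\in\KK$ fixes $f$, then the determinant of $\sigma$ on the normal space of the orbit of $f$ has the sign of
$$\epsilon(\sigma)^r\det(\sigma|_V)^k\det(\sigma|_{\Der A}).$$
\end{lemma}

\begin{prf}
The normal space is the cokernel of $df\colon V\otimes\R^n\to V\otimes\R^{n+k}$. The kernel of this map is $\Der A$. Take determinants in the resulting four-term exact sequence. The higher order terms of $\sigma$ act unipotently and do not affect them.
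\end{prf}

For $A=\R[t]/(t^{r+1})$ the automorphism group has two components. The automorphism $t\mapsto-t$ has determinant $(-1)^{r(r+1)/2}$ on $V$ and $(-1)^{r(r-1)/2}$ on $\Der A$. This recovers the list of coorientable cases given in the introduction. It also shows that for $r$ even a $\KK^+$-invariant coorientation is $\KK$-invariant.

Now let $\Sigma$ be cooriented. Near a general point $f$ of a stratum $S\subset\ol\Sigma\setminus\Sigma$ of codimension $c+1$, the semialgebraic set $\ol\Sigma$ is a union of finitely many \textit{sheets}, which are topological manifolds with common boundary $S$. Each sheet induces a coorientation of $S$. The sum of these coorientations is the \textit{incidence number} at $f$, and $\ol\Sigma$ is a cycle if and only if all incidence numbers vanish.

\begin{lemma}
\label{lemma:inc}
Suppose that $\ol\Sigma$ has the above form near $f$. Let $\sigma\in\KK$ fix $f$ and preserve the coorientation of $\Sigma$.
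\begin{enumerate}
\item If $\sigma$ reverses the coorientation of $S$ at $f$, then the incidence number is $0$.
\item If $\sigma$ preserves the coorientation of $S$ at $f$, and there are exactly two sheets, which $\sigma$ interchanges, then the incidence number is $\pm2$.
\end{enumerate}
\end{lemma}

\begin{prf}
The map $\sigma$ takes the coorientation induced by a sheet to the one induced by its image. In the first case the sum equals its own negative. In the second case the two summands agree.
\end{prf}

We shall use the partial resolution of $\ol\Sigma$ by the punctual Hilbert scheme, as is done over $\C$ in \cite{tpmor} and \cite{thser}. Let $H$ be the compact variety of ideals $I\subset\EE$ of colength $r+1$. Let $V\to H$ be the bundle with fibres $V_I=\m/I$. The \textit{curvilinear} ideals, those with $\EE/I\cong\R[t]/(t^{r+1})$, form a manifold $C^\circ\subset H$ of dimension $(n-1)r$. Let $C$ be its closure in the classical topology, and put
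$$\tilde\Sigma=\{(I,f)\in C\times J\mid f\in I\otimes\R^{n+k}\}.$$
This is a subbundle of $C\times J$ with quotient $V\otimes\R^{n+k}$. The projection $\pi\colon\tilde\Sigma\to\ol\Sigma$ is proper and surjective. It is a homeomorphism over the open set of jets whose local algebra has dimension $r+1$, since there $I=(f)$.

\begin{defi}
We call the following algebras of dimension $r+1$ \textit{nodal}:
$$\R[[x,y]]/(xy,x^a\pm y^b)\quad(a,b\ge2,\ a+b=r+1),\qquad \R[[x,y]]/(x^2+y^2,x^a)\quad(2a=r+1\ge4).$$
These are the types I, II and IV of Mather \cite{mather6}.
\end{defi}

\begin{lemma}
\label{lemma:dim}
Let $H'\subset H$ be the set of non-curvilinear ideals whose quotient is not nodal. The part of $H'$ where the quotient has embedding dimension at most $2$ has dimension at most $(n-1)r-2$. If $r\le6$, then the same bound holds for all of $H'$.
\end{lemma}

The proof is in the appendix.

\section{Proofs}
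\label{sec:prf}

\begin{prf}[of theorem \ref{thm:yes}]
An ideal $I\in H\setminus H'$ has $n$ generators. The jets in $I\otimes\R^{n+k}$ that do not generate it correspond to $n\times(n+k)$ matrices of non-maximal rank, so they have codimension $k+1\ge2$. Hence, in both situations of the theorem, lemma \ref{lemma:dim} shows that outside a subset of codimension $2$ in $\tilde\Sigma$ we have $I=(f)$ and $I\notin H'$. It remains to compute the incidence numbers at the orbits of nodal algebras.

Let $A=\R[[x,y]]/(xy,x^a\pm y^b)$. Write $a=gv$ and $b=gu$ with $u,v$ coprime. Give $x$ and $y$ the weights $u$ and $v$, so that $x^a$ and $y^b$ have weight $w=guv$. The maximal ideal has basis $x,\ldots,x^a,y,\ldots,y^{b-1}$, and the sum of its weights is $\omega=w(r+1)/2$. Applying a general vector field to the two relations shows that $\Der A$ has basis
\begin{equation}
\label{eq:der}
x^i\partial_x\ (2\le i\le a),\qquad y^j\partial_y\ (2\le j\le b),\qquad ux\partial_x+vy\partial_y,\qquad x^{a-1}\partial_y\pm y^{b-1}\partial_x.
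\end{equation}
So $\dim\Der A=r+1$, the orbit has codimension $c+1$, and the sum of the weights of $\Der A$ is $\omega-u-v$.

Let $\sigma\in\KK^+$ be a symmetry inducing $(x,y)\mapsto((-1)^ux,(-1)^vy)$. By lemma \ref{lemma:sign} it acts on the coorientation of the orbit by
\begin{equation}
\label{eq:sign}
(-1)^{(k+1)\omega+u+v}.
\end{equation}
The same holds for $\R[[x,y]]/(x^2+y^2,x^a)$ with $u=v=1$, because its graded complexification is that of the case $a=b$.

If $k$ is odd and $r$ is even, then $g(u+v)=r+1$ is odd, so \eqref{eq:sign} is $-1$. If $k$ is even and $r\equiv1\pmod4$, then $g(u+v)\equiv2\pmod4$ and $\omega\equiv guv\pmod2$. Either $g$, $u$ and $v$ are all odd, or $g$ is even and $u+v$ is odd. In both cases \eqref{eq:sign} is again $-1$. By lemma \ref{lemma:inc} all incidence numbers vanish.
\end{prf}

\begin{prf}[of theorem \ref{thm:no}, part 1]
Put $n=2$ and $b=r-1$, and let $f_0=(xy,x^2+y^b,0,\ldots,0)$. Here $u=r-1$, $v=2$ and $\omega=r^2-1$, so \eqref{eq:sign} is $+1$. By lemma \ref{lemma:inc} it suffices to show that there are two sheets at $f_0$ and that $x\mapsto-x$ interchanges them.

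A jet near $f_0$ lies in $\Sigma$ if and only if its first two components generate a curvilinear ideal of colength $r+1$ that contains the other components. We may therefore disregard the other components. A normal slice to the orbit is then given by the jets, at the points $(x_0,y_0)$, of the maps
$$(x,y)\mapsto(xy,h(x,y)),\qquad h=x^2+\alpha x+y^b+\beta_{b-1}y^{b-1}+\ldots+\beta_1y.$$
If $x_0y_0=0$, then the multiplicity at $(x_0,y_0)$ is $b+2$ only when all parameters vanish. If $\gamma=x_0y_0\ne0$, then the jet lies in $\Sigma$ if and only if
$$y^2\bigl(h(\gamma/y,y)-h(x_0,y_0)\bigr)=(y-y_0)^{b+2}.$$
The constant terms give $x_0^2=-y_0^b$, and the other terms determine $\alpha$ and the $\beta_i$. So the solutions form one curve through the origin of the slice, parametrised by $(x_0,y_0)=(\tau^b,-\tau^2)$. Its halves $\tau>0$ and $\tau<0$ are interchanged by $x\mapsto-x$.
\end{prf}

For part 2 we put $n=r-3\ge5$ and shrink a general curvilinear scheme in $n$-space towards the origin. For smoothable schemes this degeneration was studied in \cite{cevv} and \cite{ev}. We work over $\C$ first.

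Let $U$ be the space of linear forms. For $I\in H_\C$ put $A=\EE_\C/I$. Let $H^+\subset H_\C$ be the open set where $L=\C\oplus U$ injects into $A$ and the multiplication
$$\theta_I\colon S^2U\to A/L$$
is onto. Note that $\dim A/L=3$. For $I\in H^+$ put $\rho(I)=(\ker\theta_I)+\m^3\in H^+$. For $\tau\in\C^*$ let $\tau\cdot I$ be the ideal of the image of the scheme of $I$ under the homothety of ratio $\tau$. In a basis of $A$ made of $1$, the coordinates and three quadratic monomials, the structure constants get multiplied by non-negative powers of $\tau$. So the action extends to a morphism $\C\times H^+\to H^+$, and $0\cdot I=\rho(I)$.

The key point is that the limit remembers the scheme.

\begin{lemma}
\label{lemma:torelli}
There is a dense open $\C^*$-invariant subset of $C^\circ_\C\cap H^+$ in which two ideals have the same image under $\rho$ only if they lie in the same $\C^*$-orbit.
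\end{lemma}

The proof uses the Gale transform (see \cite{gale}) and Barth's description of bundles on the plane by nets of quadrics \cite{barth}. Ottaviani \cite{ott} applied the latter to related questions on sums of squares.

\begin{prf}
Put $d=r+1=n+4\ge9$.

\textit{Step 1: a bundle associated to $I$.} Let $I$ be a general curvilinear ideal and let $W=L^\perp\subset A^*$. The $A$-module $A^*$ is free of rank $1$. Its $3$-dimensional subspace $W$ embeds $\operatorname{Spec}A$ as a subscheme $Z$ of the plane $\PP^2$ whose space of linear forms is $W$, and $H^0(\OO_Z(1))=A^*$. Evaluation at $1\in A$ defines an element
$$\xi\in(A^*/W)^*=H^1(\II_Z(1))^*=\Ext^1(\II_Z(2),\OO(-2)).$$
It is non-zero on the socle of $A^*$. By Serre's construction \cite[chapter I, \S5]{oss}, the middle term of the corresponding extension
\begin{equation}
\label{eq:ext}
0\to\OO(-2)\xrightarrow{\ s\ }E\to\II_Z(2)\to0
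\end{equation}
is a vector bundle. It has rank $2$ and trivial determinant.

Conversely, let $Z\subset\PP^2$ be a general curvilinear scheme of length $d$ supported at one point, and let $\xi$ be a general extension class. Then $(a,w)\mapsto\xi(aw)$ is a perfect pairing between $A=H^0(\OO_Z)$ and $H^0(\OO_Z(1))$. We recover $L$ as $W^\perp$, and $U$ as its intersection with the maximal ideal. Thus, up to choices of bases, general ideals $I$ correspond to general pairs $(Z,\xi)$. The schemes $Z$ form an irreducible family of dimension $d+1$, and for each of them $[\xi]$ ranges over a projective space of dimension $n$. A general $Z$ lies on no conic, so $H^0(E)=0$.

\textit{Step 2: $\rho(I)$ determines $E$.} From \eqref{eq:ext} we get
$$H^1(E(-2))=\ker(A/\C\to W^*)=U,\qquad H^1(E(-1))=\ker(L^*\to\C)=U^*.$$
The multiplication $H^1(E(-2))\otimes W\to H^1(E(-1))$ sends $x\otimes w$ to the functional $y\mapsto w(xy)$. So it is given by the inclusion $W=(\ker\theta_I)^\perp\subset(S^2U)^*$, which depends only on $\rho(I)$.

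A bundle of rank $2$ on $\PP^2$ with $c_1=0$ and $H^0=0$ is, functorially, the cohomology of the monad
$$H^1(E(-2))\otimes\OO(-1)\to H^1(E(-1))\otimes\Omega^1(1)\to H^1(E)\otimes\OO,$$
whose maps are given by multiplication with linear forms; see \cite{barth}, \cite[chapter II, \S\S3--4]{oss}. Here $H^1(E)$ is the cokernel of the Koszul map $H^1(E(-2))\otimes\Lambda^2W\to H^1(E(-1))\otimes W$. Hence, if $I$ and $I'$ are general and $\rho(I)=\rho(I')$, there is an isomorphism $E\cong E'$ inducing the identity of $U$.

Suppose that under this isomorphism the sections $s$ and $s'$ of $E(2)$ are proportional. Then $Z=Z'$, and the induced automorphism of $\II_Z(2)$ is a scalar. So the two maps $U\to H^1(\II_Z)=H^0(\OO_Z)/\C$ are proportional. They lift uniquely to the maximal ideal of $H^0(\OO_Z)$, and therefore $I'=\tau\cdot I$ for some $\tau$. Since $s'$ vanishes at only one point, the next step finishes the proof.

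\textit{Step 3: for general $(Z,\xi)$, every section $s'$ of $E(2)$ that vanishes at only one point is a multiple of $s$.} Let $z$ be the support of $Z$. We regard $Z$ as a subscheme of a general smooth curve germ. The plane curves of degree $a\le4$ having contact at least $i$ with this germ form a linear system of dimension
\begin{equation}
\label{eq:contact}
a(a+3)/2-i,
\end{equation}
which is empty if this number is negative. (This holds at a general point of any irreducible curve of degree at least $5$, by the non-vanishing of the Wronskian.)

Suppose that $s'$ vanishes only at $z'$ and is not a multiple of $s$. We allow $z'=z$. Then $Q=s\wedge s'$ is a non-zero quartic containing $Z$, so $d\le14$. Define
$$\phi\colon\II_Z/(Q)\to\OO_Q,\qquad\phi(e\wedge s)=e\wedge s'$$
for local sections $e$ of $E(-2)$. The cokernel of $\phi$ is supported at $z'$. Up to a twist, \eqref{eq:ext} is the pullback along $\phi$ of
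$$0\to\OO(-4)\to\OO\to\OO_Q\to0.$$
So $[\xi]$ is determined by $([Q],[\phi])$. Since $\xi\ne0$, the map $\phi$ is not a multiple of the inclusion.

Let $B_Z$ be the constructible set of all pairs $([Q],[\phi])$ such that $Q\supset Z$, the cokernel of $\phi$ is supported at one point, and $\phi$ is not a multiple of the inclusion. As $n\ge5$, it suffices to prove that $\dim B_Z\le4$ for general $Z$.

Outside $z$ the map $\phi$ is multiplication by a function, and this function determines $\phi$. Its restriction to a reduced irreducible component of $Q$ has no zeros or poles outside $\{z,z'\}$. Looking at divisors on the normalisation, we find:
\begin{itemize}
\item[$(*)$] for given $Q$ and $z'$, this restriction has only countably many possible values up to a scalar.
\end{itemize}
We distinguish four cases.

\textit{$Q$ is smooth.} Then $z'\ne z$ and $dz'\sim dz$. As $Q$ is not hyperelliptic, the map $(z,z')\mapsto[z'-z]$ is injective off the diagonal. Each $Q$ thus carries finitely many such pairs. So the triples $(Z,[Q],[\phi])$ form a family of dimension at most $14$. Over a general $Z$ its fibre has dimension at most $13-d$.

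\textit{$Q$ is reduced, irreducible and singular.} A general $Z$ lies on a smooth quartic. Indeed, smooth quartics with a general point $z$ form a family of dimension $15$, and the map taking such a pair to the subscheme $dz$ has fibres of dimension at most $14-d$. By \eqref{eq:contact}, the singular quartics through $Z$ therefore form a family of dimension at most $13-d$. Fix one of them. If two smooth points $z_1',z_2'\ne z$ occur, then the quotient of the two maps $\phi$ shows that $z_1'-z_2'$ is $d$-torsion in $\operatorname{Pic}Q$. The $d$-torsion is finite, and distinct smooth points of $Q$ are not linearly equivalent. So finitely many $z'$ occur. By $(*)$ this case contributes dimension at most $13-d$.

\textit{$Q$ is reduced with two components.} The contacts of the components add up to at least $d$. By \eqref{eq:contact} such quartics form a family of dimension at most $11-d$. For each of them, $(*)$ leaves one parameter for $z'$ and one for the ratio of the two scalars. Again we get at most $13-d$.

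\textit{The remaining quartics.} A line has contact at most $2$ and a conic at most $5$. As $d\ge9$, the only possibilities are $Q=K^2$ and $Q=K\Lambda^2$, where $K$ is the smooth osculating conic and $\Lambda$ is the tangent line. By $(*)$, the restriction of $\phi$ to the reduced curve depends, up to a scalar, on at most $1$ and $2$ parameters respectively. The nilradical of $\OO_Q$ is $\OO_K(-2)$ or $\OO_\Lambda(-3)$. Homomorphisms from $\II_Z$ to it are sections of a line bundle on $\PP^1$ of degree $5-4=1$ or $2-3=-1$. These two quartics therefore contribute dimension at most $3$ and $2$.

Since $13-d\le4$, we have $\dim B_Z\le4$.
\end{prf}

\begin{prf}[of theorem \ref{thm:no}, part 2]
By part 1 and the list of coorientable cases, we may assume that $k$ is odd and $r$ is even, or that $k$ is even and $r\equiv1\pmod4$. We keep $n=r-3$. In both cases $n(n+k)$ is even.

We first check that $\rho(I)$ is generated by quadrics for a general curvilinear $I$. This is the open condition $U\cdot\ker\theta_I=S^3U$. It fails only if some non-zero cubic form on $U$ has all its first derivatives in $W$. Take the ideal defined by $x_i\mapsto t^i$. Then $W$ is spanned by the forms $\sum_{i+j=g}X_iX_j$ for $g=n+1,n+2,n+3$. The first has rank $n\ge5$, and every non-zero combination has rank at least $n-2\ge3$. A cubic whose derivatives span a space of dimension $e$ depends on $e$ variables, so its derivatives have rank at most $e$. This excludes both $e\le2$ and $e=3$.

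For $I\in H^+$, each $q\in\ker\theta_I$ is congruent modulo $I$ to a unique linear form $\lambda_I(q)$, and $\lambda_{\tau\cdot I}=\tau\lambda_I$. If $I$ is curvilinear and $\rho(I)$ is generated by quadrics, then $\lambda_I\ne0$, since otherwise $I=\rho(I)$. In particular the $\C^*$-orbit of such an $I$ is free.

Let $F$ be the closure of $\rho(C^\circ_\C\cap H^+)$. By lemma \ref{lemma:torelli} it has dimension $(n-1)r-1$. The curvilinear ideals outside the open set of that lemma form a union of one-dimensional orbits, of total dimension less than $(n-1)r$. Their image is therefore not dense in $F$. So over a general point of $F$ \textit{all} curvilinear ideals form a single free orbit.

Real points are Zariski dense in $C^\circ_\C$, so we can choose a general real $I$. Then $I_0=\rho(I)$ is a smooth point of $F$ and $\rho$ is a submersion at $I$. Let $y\mapsto I_y$ be a local real section of $\rho$ through $I$. The real points of the free orbit of $I_y$ are the $\tau\cdot I_y$ with $\tau\in\R^*$. Hence
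$$(y,\tau)\mapsto\tau\cdot I_y$$
is a homeomorphism from a neighbourhood of $(I_0,0)$ in $F(\R)\times\R$ onto a neighbourhood of $I_0$ in $C$. Its inverse is read off from $\rho$ and $\lambda$, and $C^\circ$ corresponds to $\tau\ne0$.

The assumption on $k$ says that $n+k\ge\binom{n+1}2-3=\dim\ker\theta_I$. So there is a homogeneous quadratic jet $f_0$ whose components generate $I_0$. Over a neighbourhood of $f_0$ the map $\pi$ is a homeomorphism. Thus $\ol\Sigma$ consists there of two sheets, $\tau\ge0$ and $\tau\le0$. They meet along the set $S$ of jets generating an ideal in $F(\R)$. A tangent vector of $F$ at $I_0$ is a linear map on $\ker\theta_I$, so it is determined by its values on the components of $f_0$. It follows that $S$ is a submanifold near $f_0$, with normal space
$$(V_{I_0}\otimes\R^{n+k})/T_{I_0}F(\R).$$

Consider the symmetry $\sigma\colon f(x)\mapsto f(-x)$. It fixes $f_0$ and interchanges the two sheets. It preserves the coorientation of $\Sigma$, because either $r$ is even, or $n$ is even and $\sigma\in\KK^+$. It acts trivially on $F$ and has determinant $(-1)^n$ on $V_{I_0}$. So its determinant on the normal space of $S$ is $(-1)^{n(n+k)}=1$. By lemma \ref{lemma:inc} the incidence number along $S$ is $\pm2$.
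\end{prf}

\begin{prf}[of corollary \ref{crly:list}]
For $r\ge8$ use part 2 of theorem \ref{thm:no}. For $r\le7$ the coorientable cases are $r=2,4,6$ with $k$ odd and $r=1,4,5$ with $k$ even. Part 1 of theorem \ref{thm:no} excludes $r=4$ with $k$ even, and theorem \ref{thm:yes} covers the rest.
\end{prf}

The formulae will be proved by a real version of the localisation method of \cite{tpmor} and \cite{thser}. Let $k=2l-1$, $r=2s$, $n=2m$ and $q=m+l-1$, and assume that $m=1$ or $r\le6$. Let $T=\SO(2)^m$ act on $\R^{2m}$ with weights $\alpha_1,\ldots,\alpha_m$, and let $\SO(2)^q$ act on $\R^{n+k}=\R^{2q+1}$ with weights $\beta_1,\ldots,\beta_q$. Put
$$a_i=\alpha_i^2,\qquad B(u)=\prod_{j=1}^q(\beta_j^2-u).$$
The total Pontryagin class of the difference of these representations is
\begin{equation}
\label{eq:p}
\textstyle\prod_j(1+\beta_j^2)\big/\prod_i(1+a_i).
\end{equation}

By the proof of theorem \ref{thm:yes}, $\pi$ is a homeomorphism outside subsets of codimension $2$, so $\tilde\Sigma$ is a cycle. As $n+k$ is odd, this means that $C$ is a cycle with coefficients in the orientation system of $V$. This cycle is invariant under coordinate changes, which act transitively on $C^\circ$. So up to sign it does not depend on $l$. For a symmetric polynomial $g(u_1,\ldots,u_s)$ let $g(V)$ be the corresponding polynomial in the Pontryagin classes of $V$, and define the $T$-equivariant integral
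$$\Phi_m(g)=\int_Ce(V)\,g(V)\in\Q[\alpha_1,\ldots,\alpha_m].$$
For homogeneous $g$ it has degree $2\deg g-2(m-1)s$ in the $\alpha_i$. The equivariant class of $\ol\Sigma$ is
\begin{equation}
\label{eq:class}
[\ol\Sigma]=\pm\int_Ce(V\otimes\R^{2q+1})=\pm\Phi_m\bigl(B(u_1)\ldots B(u_s)\bigr).
\end{equation}

In the complex coordinates $z_i,\bar z_i$ all $T$-fixed ideals are monomial (see the appendix), so there are finitely many. The localisation theorem gives $[C]=\sum\mu_I[I]$, where the $\mu_I$ are rational functions of the $\alpha_i$. If $V_I$ has weights $\pm w_1,\ldots,\pm w_s$, then the contribution of $I$ to $\Phi_m(g)$ is
\begin{equation}
\label{eq:loc}
\pm\mu_I\,w_1\ldots w_s\,g(w_1^2,\ldots,w_s^2).
\end{equation}
It vanishes unless $I$ contains all $z_i\bar z_i$.

We compare $\Phi_m$ with the iterated residue
$$\Psi^G_m(g)=(-1)^s\Res\frac{G\,g}{\prod_{i,j}(a_i-u_j)},$$
that is, $(-1)^s$ times the coefficient of $(u_1\ldots u_s)^{-1}$ in the expansion for $|a_i|\ll|u_1|\ll\ldots\ll|u_s|$. This is a polynomial of the same degree as $\Phi_m(g)$. With the classes \eqref{eq:p} we have $B(u)/\prod_i(a_i-u)=\sum_ip_i\,(-u)^{l-1-i}$, and hence
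\begin{equation}
\label{eq:res}
\Psi^G_m\bigl(B(u_1)\ldots B(u_s)\bigr)=\la G\ra_l.
\end{equation}

\begin{prf}[of theorem \ref{thm:corank}]
For $m=1$ the only contributing ideal is $(z\bar z,z^{s+1},\bar z^{s+1})$. For degree reasons $[\ol\Sigma]$ is then a constant multiple of $\prod_jB(j^2a_1)$. Putting $a_1=0$ gives the class for $n=1$. There $\ol\Sigma$ is a linear subspace with normal space $(\R^{2l})^r$, so its class is $B(0)^s$. Thus for $m=1$
\begin{equation}
\label{eq:m1}
[\ol\Sigma]=B(a_1)B(4a_1)\ldots B(s^2a_1).
\end{equation}
For the function $G$ in the theorem, the only poles in the computation of $\Psi^G_1$ are $u_j=j^2a_1$, and $\Psi^G_1(g)=g(a_1,4a_1,\ldots,s^2a_1)$. By \eqref{eq:res} the formula holds for $m=1$.

It remains to see that this case detects the rational cohomology of the unoriented Kazarian space of jets of corank at most $2$. We use the Euler class argument of \cite{calctp}. The space has three strata, homotopy equivalent to $\BO(i)\times\BO(k+i)$ for $i=0,1,2$, with normal bundles $\Hom(\gamma_i,\gamma_{k+i})$. On the maximal tori the twisted Euler classes for $i=1,2$ are $\pm\beta_1\ldots\beta_l$ and $\pm\alpha_1B(a_1)$, so multiplication by them is injective. By the Gysin sequences, a rational class is determined by its restrictions to the strata, and hence to their maximal tori. Each of these tori is a subgroup of $\SO(2)\times\SO(2)^l$ fixing a jet of corank $i$ of a map $\R^2\to\R^{2l+1}$. So all three restrictions factor through the case $m=1$.
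\end{prf}

\begin{prf}[of theorem \ref{thm:formula}]
Let $s=2$ or $3$. Now $[\ol\Sigma]$ is the Thom polynomial evaluated on \eqref{eq:p}, and these evaluations for all $m$ determine it rationally. The multisets $\{w_1^2,\ldots,w_s^2\}$ that can contribute in \eqref{eq:loc} are the following, with distinct indices:
\begin{equation}
\label{eq:list}
\begin{aligned}
s=2:&\quad\{a_i,4a_i\},\ \{a_i,a_j\};\\
s=3:&\quad\{a_i,4a_i,9a_i\},\ \{a_i,a_j,4a_i\},\ \{a_i,a_j,(\alpha_i\pm\alpha_j)^2\},\ \{a_i,a_j,a_h\}.
\end{aligned}
\end{equation}
Set $m-1$ of the $\beta_j$ equal to $\alpha_2,\ldots,\alpha_m$ in \eqref{eq:class}. The left side becomes \eqref{eq:m1}, and on the right only the term of $\{a_1,\ldots,s^2a_1\}$ survives. So the sign in \eqref{eq:class} does not depend on $l$, and we orient $C$ to make it $+$.

The functional $\Psi_m=\Psi^{G_s}_m$ is also a combination of evaluations at the multisets \eqref{eq:list}. To see this, take residues in the order $u_1,u_2,u_3$. All poles are simple. First $u_1=a_i$, and then $u_2=4a_i$ or $a_j$. If $u_2=4a_i$, then $G_3/G_2=(u_3-a_i)/(u_3-9a_i)$, so $u_3=9a_i$ or $a_j$. If $u_2=a_j$, then $u_3=4a_i$, $(\alpha_i\pm\alpha_j)^2$ or $a_h$.

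We show by induction that $D_m=\Phi_m-\Psi_m$ vanishes. The computation just made and \eqref{eq:m1} give $D_1=0$. Suppose that $D_{m-1}=0$. The substitution $\beta_q=\alpha_i$ cancels a factor in \eqref{eq:p}. Together with \eqref{eq:class} and \eqref{eq:res} this gives
$$D_m\Bigl(g\cdot\prod_{j=1}^s(a_i-u_j)\Bigr)=0$$
whenever $g=\prod_jB'(u_j)$ for a polynomial $B'$ of large degree. Such products span the symmetric polynomials, and these separate multisets. So $D_m$ involves only multisets containing all of $a_1,\ldots,a_m$. For $m>s$ there are none. For $m=s$ there is one, and its coefficient is $D_s(1)$, which vanishes because it has negative degree. (This way of finding the last coefficient is taken from \cite{thser}.)

The case $s=3$, $m=2$ remains. Here
$$D_2(g)=\sum_v\delta_v\,g(a_1,a_2,v),\qquad v\in\{4a_1,4a_2,v_+,v_-\},\quad v_\pm=(\alpha_1\pm\alpha_2)^2.$$
For degree reasons $D_2((u_1+u_2+u_3)^j)$ is $0$ for $j\le2$ and a constant $\kappa$ for $j=3$. Hence $\delta_v=\kappa/\prod_{v'\ne v}(v-v')$. Since $v_+-v_-=4\alpha_1\alpha_2$, the coefficient $\delta_{v_+}$ has a pole along $\alpha_1=0$ unless $\kappa=0$. We show that the coefficient of $\{a_1,a_2,v_+\}$ has no such pole in either $\Psi_2$ or $\Phi_2$.

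In $\Psi_2$ this coefficient is
$$\frac1{4\alpha_1\alpha_2(a_2-a_1)}\left(\frac{v_++2a_1-\frac34a_2}{(a_2-4a_1)(v_+-4a_1)}-\frac{v_++2a_2-\frac34a_1}{(a_1-4a_2)(v_+-4a_2)}\right).$$
At $\alpha_1=0$ both fractions in the bracket equal $1/(4a_2)$, so there is no pole.

In $\Phi_2$ the coefficient is $\pm\alpha_1\alpha_2(\alpha_1+\alpha_2)\mu_I$. Here, with $z=x_1+ix_2$ and $w=x_3+ix_4$, the ideal $I$ is the monomial one for which $V_I\otimes\C$ has basis $z,\bar z,w,\bar w,zw,\bar z\bar w$. We need to show that $\mu_I$ has at most a simple pole along $\alpha_1=0$.

Let $T_1\subset T$ be the circle that rotates only $w$, and let $I'\in H$ be a $T_1$-fixed ideal near $I$. In the complexified quotient by $I'$, the part of $T_1$-weight $0$ has basis $1,x_1,x_2$, the part of weight $1$ has basis $w,zw$, and $w^2=0$. By nilpotency $\bar zw=\lambda zw$ for some $\lambda\in\C$, and $\lambda$ is small. For $|\lambda|<1$ no non-zero real combination of $x_1$ and $x_2$ annihilates $w$. But $x_1^2$, $x_1x_2$, $x_2^2$ and $w\bar w$ are such real combinations, and they annihilate $w$. So they vanish, and $I'$ is determined by $\lambda$. Conversely every $\lambda$ occurs.

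Thus, in a suitable invariant neighbourhood of $I$ in $H$, the fixed set of $T_1$ is a disc $\Delta$ on which $T$ acts with weight $\pm2\alpha_1$. Apply the localisation theorem for $T_1$ to the equivariant Borel--Moore homology of this neighbourhood. It shows that the class of $C$ there is $h[\Delta]$, where the denominator of $h$ is a product of weights not proportional to $\alpha_1$. Therefore $\mu_I=\pm h/(2\alpha_1)$ has at most a simple pole. This gives $\kappa=0$ and $D_2=0$.
\end{prf}

\section{Open questions and concluding remarks}
\label{sec:fin}

The bound on $k$ in theorem \ref{thm:no} was used only to make the components of $f_0$ generate $I_0$. For smaller $k$ the divisor $F$ may be contracted by $\pi$, and our proof does not decide the following.

\begin{ques}
Let $r\ge8$ and $k<\binom{r-3}2-3$, with $k$ odd and $r$ even, or $k$ even and $r\equiv1\pmod4$. When is $\Sigma^{1_r}(k)$ integral? Is it true for each fixed $k$ that only finitely many Morin singularities are integral?
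\end{ques}

By theorem \ref{thm:yes}, any obstruction in these cases has corank at least $3$. When there is one, it is natural to look for a correction.

\begin{ques}
Which strata of codimension $8(k+1)$ have to be added to $\Sigma^{1_8}(k)$, for large odd $k$, to obtain a cycle, and what is the class of the sum?
\end{ques}

Finally we return to the comparison of $\Sigma^{1_r}(k)$ with $\Sigma^r(k-r+1)$, which is the subject of \cite{cst}. For $k=2l-1\ge3$ the rational Thom polynomial of $\Sigma^4(k-3)$ is $p_l^2-p_{l-1}p_{l+1}$ by \cite{calcsk}. So by theorem \ref{thm:formula} the coincidence known for $r=2$ fails for $r=4$, even rationally.

\begin{rmk}
Modulo $2$ the coincidence fails for every $r\ge3$ already for twisted prim maps, contrary to the conjecture in \cite[section 5]{cst}. Let $\gamma',\gamma''$ be the two tautological line bundles over $\R P^d\times\R P^d$ with $d$ large, and put $x=w_1(\gamma')$, $y=w_1(\gamma'')$. Let $M$ be the circle bundle of $\gamma'\oplus\varepsilon^1$, and let $f$ be a generic fibrewise map from $M$ to the total space of $\zeta=(k+1)\gamma''$. The kernel of $df$ is a restriction of the vertical line bundle $\ell$, so $f$ is twisted prim. Put $a=w_{k+1}(\ell\otimes\zeta)$ and $b=w_{k+1}(\zeta)$. The locus $\ol\Sigma^{1_r}(f)$ is the zero set of the first $r$ vertical derivatives, so it is dual to $a^{\lceil r/2\rceil}b^{\lfloor r/2\rfloor}$. The $\Sigma^r$-locus of a de-suspension of $f$ is dual to the top Stiefel--Whitney class of $\Hom(\ell\oplus\varepsilon^{r-1},\zeta)$, which is $ab^{r-1}$. On the section given by $\varepsilon^1$ we have $a=(x+y)^{k+1}$ and $b=y^{k+1}$, so the two classes differ.
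\end{rmk}

\section*{Appendix: computational details for lemma \ref{lemma:dim} and the fixed points}

\begin{prf}[of lemma \ref{lemma:dim}]
It suffices to bound complex dimensions. An ideal of embedding dimension $m$ is, after reordering the coordinates, given by an ideal in $m$ variables and by $n-m$ arbitrary elements of the maximal ideal of its quotient. These contribute $(n-m)r$ parameters, so we may assume $n=m$. For $m=1$ there is nothing to prove.

Let $m=2$. By \cite{bri} and \cite{iar}, the ideals of colength $r+1$ and order $\nu$ with a given Hilbert function $(h_j)$ form an irreducible variety of dimension
$$r+1-\sum_{j\ge\nu}\frac{\delta_j(\delta_j+1)}2,\qquad\text{where }\delta_j=h_{j-1}-h_j\ge0,\quad\sum_{j\ge\nu}\delta_j=\nu.$$
For $\nu\ge2$ this is at most $r-2$, unless $\nu=2$ and two of the $\delta_j$ equal $1$. In that case the Hilbert function is that of $(xy,x^a+y^b)$ and the dimension is $r-1$. By \eqref{eq:der} the orbit of this ideal has dimension $2r-(r+1)=r-1$. So its complement has dimension at most $r-2$. The real forms of these algebras are the nodal ones, by the classification in \cite{mather6}.

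Let $m\ge3$ and $r\le6$. If $\m^3\subset I$, then $I$ is a point of a Grassmannian of dimension $h_2\bigl(\binom{m+1}2-h_2\bigr)$. The case $h_2=0$ is trivial, and the others are the first six columns of the following table.
$$\begin{array}{c|cccccc|cccc}
h_1,h_2,\ldots&3,1&4,1&5,1&3,2&4,2&3,3&3,1,1&4,1,1&3,1,1,1&3,2,1\\\hline
\dim\le&5&9&14&8&16&9&2+5&3+9&2+7&6+4\\
(m-1)r-2&6&13&22&8&16&10&8&16&10&10
\end{array}$$
Since $h_2=1$ forces $h_j\le1$ for $j\ge2$, the last four columns list all remaining Hilbert functions. There the first summand is the dimension of the set of homogeneous ideals $I_0$. The second bounds the dimension of $\Hom(I_0,\EE/I_0)_{>0}$, which is the tangent space at the vertex of the cone of ideals with initial ideal $I_0$.

If $h_2=h_3=1$, then the cubic form dual to $I_0$ is a cube, so $I_0$ is determined by a point of $\PP^{m-1}$. For $(3,2,1)$ the derivatives of the dual cubic lie in a pencil. Either the cubic depends on exactly two variables and determines the pencil, giving $2+3$ parameters, or it is a cube, giving $2+4$ parameters.

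If $h_4=0$, a homomorphism of positive degree is determined by a linear map from the quadrics in $I_0$ to the one-dimensional cubic part of the quotient. This gives the summands $5$, $9$ and $4$. For $(3,1,1,1)$ we have $I_0=(xy,xz,y^2,yz,z^2,x^5)$. The images of $xy$ and $xz$ lie in $\la x^3,x^4\ra$. The images of $y^2$, $yz$ and $z^2$ are annihilated by $x$, because of relations such as $x\cdot y^2=y\cdot xy$, so they lie in $\la x^4\ra$. This gives $4+3=7$.
\end{prf}

It remains to check that every $T$-fixed ideal $I$ is monomial in the $z_i,\bar z_i$ when $r$ is even and $m=1$ or $r\le6$. For $m=1$ each weight space of $\EE_\C$ is a cyclic module over the local algebra generated by $z\bar z$, so its submodules are spanned by monomials. For any $m$, if $I$ contains all $z_i\bar z_i$, then it is monomial, because the monomials not divisible by these have distinct weights.

Otherwise let $r\le6$. The zero weight part of $V_I$ is non-zero and has even dimension, so the other weights span at most $4$ dimensions. The zero weight part is generated, as an algebra, by the $z_i\bar z_i$. If only one of these were non-zero, then its square would be non-zero too. Then $z_i$, $z_i^2$, $z_i^2\bar z_i$ and their conjugates would be independent, which is impossible. So two of them are non-zero, and the non-zero weight spaces are spanned by $z_i,\bar z_i,z_j,\bar z_j$. By nilpotency all monomials of degree at least $2$ other than $z_i\bar z_i$ and $z_j\bar z_j$ then lie in $I$. These two are independent, so $I$ is monomial.

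\end{document}
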